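\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}

\title{\boldmath Heating phase dynamics beyond $sl(2,\R)$:\\ modular weights, emergent clocks and type $III_\lambda$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
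For $sl(2,\R)$ drives, the heating phase of a Floquet CFT is the vacuum modular flow of the interval between two fixed points. We determine exactly when an arbitrary smooth drive is modular, at any central charge and without assuming that a local Floquet Hamiltonian exists. One period of the drive is a modular automorphism of the interval if and only if the expansion rate at one endpoint equals the contraction rate $\kappa$ at the other. It is modular for a state only if the Floquet map is smoothly conjugate to a M\"obius map on the interval, which can be tested by an explicit series of Schwarzian derivatives. For every other heating drive, we construct from the stress tensor an observable that advances by exactly one unit per period. If the two rates agree, this clock makes the drive modular for a weight whose centralizer is a type $II$ factor. The heating phase thus splits into three classes. The conserved observables of the interval are respectively trivial, a factor of type $III_\lambda$ with $\lambda=e^{-4\pi^2/|\kappa|}$, and a factor of type $III_1$.
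\end{abstract}

\section{Introduction}

A two-dimensional CFT driven by spatially modulated energy densities remains solvable at all times, because one period of the drive acts on each chiral half as a diffeomorphism $f$ of the circle \cite{WenWu,LM,FGVW}. The \emph{heating phase} occurs when $f$, or one of its powers, has attracting and repelling fixed points. These points act as horizons and cut the circle into intervals that evolve autonomously.

Das, Ezhuthachan, Porey and Roy \cite{DEPR} studied this phase for drives built from $L_0$ and $L_{\pm1}$. They identified the Floquet Hamiltonian with the vacuum modular Hamiltonian of the interval between the two fixed points.\footnote{As they note, the observation also appears in \cite{LCTTNC}. The geometric form of the vacuum modular flow goes back to \cite{HL}.} From this they obtained an AdS-Rindler description in the bulk, and argued that the heating phase is associated with a type $III_1$ factor. The bulk analysis has recently been extended to $sl^{(q)}(2,\R)$ Hamiltonians \cite{PRRE}. On the modular side, states with geometric modular flow have been constructed for multi-intervals \cite{LMR}, and for broad classes of future-directed conformal vector fields that are boost-like at the entangling points \cite{CCCM}.

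All these results start from a vector field. A general drive provides only the map $f$, and a typical diffeomorphism is not the time-one map of a smooth vector field. Between two fixed points the obstruction is the Mather invariant \cite{Mather,EN1}. There is then no Floquet Hamiltonian of the form $\int vT$ to compare with a modular Hamiltonian. One can still ask whether one period of the drive equals $\sigma_t^\psi$, the modular automorphism at some time $t$ of a state or weight $\psi$.\footnote{A weight is a possibly non-normalizable state. All weights in this article are faithful, normal and semifinite.}

In this article we give necessary and sufficient conditions for this, for every smooth drive. Let $I=(a,b)$ be any interval whose endpoints are fixed by $f$, and put
\begin{equation}\label{rates}
\kappa_a=\log f'(a),\qquad \kappa_b=-\log f'(b).
\end{equation}
If these rates are not both zero, exactly one of the following three cases occurs. We write $\kappa$ for the common rate when the two agree.
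\begin{center}
\begin{tabular}{l|l|l}
Floquet map on $[a,b]$ & modular for & conserved observables\\ \hline
conjugate to a M\"obius map & a unique state & $\C1$\\
$\kappa_a=\kappa_b$, not so conjugate & a weight, but no state & type $III_\lambda$, $\lambda=e^{-4\pi^2/|\kappa|}$\\
$\kappa_a\neq\kappa_b$ & no weight & type $III_1$
\end{tabular}
\end{center}
The drives of \cite{DEPR} lie in the first row, and the construction of the state in that row is the one used in \cite{LMR,CCCM}. To our knowledge the other two rows, and hence the necessary and sufficient conditions, are new. The second row shows that the modular interpretation survives even when there is neither a local Floquet Hamiltonian nor a stationary state. In particular, it holds on a suitable interval for every two-step drive with reflection-symmetric profiles in its heating phase.

The main step is the construction of a \emph{clock}. Outside the first row, the vacuum looks statistically different near different fixed points, when viewed in the frame of the drive. The place where the statistics changes is an observable, and it moves by one unit per period. Clocks are known to produce type $II$ algebras when added to a field theory \cite{CLPW}, and Chen and Penington \cite{CP} showed in cosmological examples that a system out of equilibrium can supply its own clock. A classical relative is the dissipativity of a Bernoulli shift whose two halves have different laws \cite{DL}. Here the clock is constructed exactly in an arbitrary unitary CFT, and we determine precisely which heating drives have one.

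Section \ref{sec:setup} reviews general drives and states the classification. Section \ref{sec:clock} constructs the clock. Section \ref{sec:factors} completes the proof and extends it to both chiralities. Section \ref{sec:examples} gives examples and the bulk picture, and section \ref{sec:disc} is a discussion. Appendix \ref{app:lln} proves a law of large numbers used in section \ref{sec:clock}, and appendix \ref{app:example} works out a solvable drive.

\section{Floquet evolution as a modular automorphism}\label{sec:setup}

We treat one chirality until section \ref{sec:2d}.

\subsection{Brief review of general drives}

Consider a drive with finitely many steps per period. The $j$th step lasts a time $\tau_j$ and has Hamiltonian $T(v_j)=\int v_jT$, where $v_j$ is any smooth vector field on the circle. In the Heisenberg picture, one period acts as
\begin{equation}
\alpha_f=\Ad U(f),\qquad f=\exp(\tau_1v_1)\circ\cdots\circ\exp(\tau_mv_m).
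\end{equation}
Here $U$ is the projective representation of $\mathrm{Diff}_+(S^1)$, and $\Ad u(y)=uyu^*$. Our results hold for every $f\in\mathrm{Diff}_+(S^1)$. If the drive has periodic points of period $q$, we replace $f$ by $f^q$.

By a chiral CFT we mean a diffeomorphism covariant net $I\mapsto\A(I)$ of von Neumann algebras, with central charge $c>0$, vacuum vector $\Omega$ and vacuum state $\omega$. Intervals are open and not dense. We fix $I=(a,b)$ and write $\M=\A(I)$. We use a projective coordinate $x$ in which $I$ is bounded. Let $\delta_s$ be the M\"obius map that fixes $a,b$ and has $\delta_s'(a)=e^s$, so that both its rates equal $s$. We need the following standard properties \cite{GF,GL,FH,CW,MTW}.

\begin{enumerate}
\item[(P1)] Algebras of disjoint intervals commute, and $\alpha_g\A(K)=\A(gK)$. The restriction of $\alpha_g$ to $\A(K)$ depends only on $g|_K$. The $U(g)$ with $g$ supported in $K$ generate a subalgebra $\Vir(K)\subset\A(K)$.
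\item[(P2)] $\M$ is a type $III_1$ factor on a separable Hilbert space, with $\Omega$ cyclic and separating. It is generated by the $\A(K)$ with $K$ relatively compact in $I$.
\item[(P3)] The vacuum modular group of $\M$ is $\sigma^\omega_t=\alpha_{\delta_{-2\pi t}}$. The vacuum is M\"obius invariant, and dilations are mixing: $U(\delta_s)\to|\Omega\rangle\langle\Omega|$ weakly as $|s|\to\infty$.
\item[(P4)] For real $v$ supported in $K$, the operator $T(v)$ is self-adjoint and affiliated with $\Vir(K)$, and $\Omega$ lies in its domain. With $Sg=g'''/g'-\frac32(g''/g')^2$ and $g_*v=(g'v)\circ g^{-1}$,
\begin{gather}
\alpha_g(T(v))=T(g_*v)-\frac{c}{24\pi}\int v\,Sg\,dx,\label{anomaly}\\
\omega(T(x))=0,\qquad \omega(T(x)T(y))=\frac{c}{8\pi^2(x-y-i0)^4}.\label{twopt}
\end{gather}
\item[(P5)] If $K_1,K_2$ have disjoint closures, then $\A(K_1)\vee\A(K_2)$ is naturally isomorphic to $\A(K_1)\otimes\A(K_2)$. This is the split property.
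\end{enumerate}

A fixed point $p$ is \emph{hyperbolic} if $f'(p)\ne1$. By Sternberg's theorem \cite{Sternberg}, $f$ is smoothly conjugate to its linear part near such a point. Increasing local conjugacies at finitely many points can be joined into a single circle diffeomorphism. We will also use Connes' cocycle theorem \cite{Takesaki}: for any weight $\psi$ and any $t$, the automorphisms $\sigma^\psi_t$ and $\sigma^\omega_t$ differ by an inner automorphism.

\subsection{Three classes of heating dynamics}

Suppose that $f$ fixes $a$ and $b$. We call $I$ a \emph{heating interval} if $(\kappa_a,\kappa_b)\neq(0,0)$. Further fixed points inside $I$ are allowed, and they may be degenerate or infinite in number. Away from the fixed points, define
\begin{equation}\label{Theta}
\Theta(x)=\sum_{k\in\Z}(Sf)(f^kx)\,\big[(f^k)'(x)\big]^2 .
\end{equation}
We show below that this series converges. By \eqref{anomaly}, it is proportional to the total anomalous energy density accumulated along an orbit. We sort heating intervals into three classes:
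\begin{itemize}
\item[\textbf{E}] (equilibrium): $f$ has no fixed point in $I$, and $\Theta\equiv0$. This forces $\kappa_a=\kappa_b$, by Lemma \ref{lem:theta}.
\item[\textbf{B}] (balanced): $\kappa_a=\kappa_b$, but $I$ is not in class E.
\item[\textbf{U}] (unbalanced): $\kappa_a\neq\kappa_b$.
\end{itemize}

Write $\alpha=\alpha_f|_{\M}$. The algebra $\M$ is of type $III_1$ whatever the drive. What depends on the drive is the algebra of conserved observables,
\begin{equation}
\M^\alpha=\{y\in\M:\alpha(y)=y\}.
\end{equation}
The \emph{centralizer} $\M_\psi$ of a weight is the subalgebra fixed by $\sigma_s^\psi$ for all $s$.

\begin{theorem}\label{thm:main}
Let $I$ be a heating interval. In classes E and B, put $\kappa=\kappa_a=\kappa_b$ and $t=-\kappa/2\pi$.
\begin{itemize}
\item[\textup{(E)}] In class E, $\alpha=\sigma_t^\varphi$ for a faithful normal state $\varphi$. This is the only $\alpha$-invariant normal state, and $\M^\alpha=\C1$.
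\item[\textup{(B)}] In class B, there is no $\alpha$-invariant normal state, but $\alpha=\sigma^\psi_t$ for a weight $\psi$. For every such weight $\M_\psi$ is a type $II$ factor, and both $II_1$ and $II_\infty$ occur. The algebra $\M^\alpha$ is a factor of type $III_\lambda$, with $\lambda=e^{-4\pi^2/|\kappa|}$.
\item[\textup{(U)}] In class U, there is no $\alpha$-invariant normal state. No nonzero power of $\alpha$ is a modular automorphism of any weight. The algebra $\M^\alpha$ is a factor of type $III_1$.
\end{itemize}
\end{theorem}

If $\kappa_a=\kappa_b=0$, Lemma \ref{lem:inner} will show that $\alpha$ is not modular at any time $t\neq0$. Hence, for every smooth $f$ fixing $a$ and $b$,
\begin{equation}\label{criterion}
\alpha=\sigma^\psi_t\ \text{ for some weight $\psi$ and some }t\neq0
\quad\Longleftrightarrow\quad f'(a)f'(b)=1,\ \ f'(a)\neq1 .
\end{equation}

\subsection{The Schwarzian series}\label{sec:schw}

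An \emph{arc} is a connected component $J=(a_0,a_1)$ of the complement of the fixed points in $I$. Choose $x_0\in J$, and let $D$ be the closed interval between $x_0$ and $f(x_0)$. The \emph{cells} $D_k=f^kD$ tile $J$, so their lengths obey $\sum_k\ell_k=|J|$.

Write $Ng=g''/g'$. For $x,y\in D$ and any $k\in\Z$, the chain rule gives
\[
\big|\log(f^k)'(x)-\log(f^k)'(y)\big|\le |J|\,\sup_J|Nf| .
\]
The average of $(f^k)'$ over $D$ is $\ell_k/\ell_0$. So there is a constant $C$, independent of $k$, such that
\begin{equation}\label{distortion}
C^{-1}\ell_k\le(f^k)'\le C\ell_k\ \text{ on }D,\qquad C^{-1}\ell_k\le\ell_{k+1}\le C\ell_k .
\end{equation}
The chain rule also gives
\begin{equation}
Nf^{k+1}-Nf^k=(Nf\circ f^k)\,(f^k)',\qquad Sf^{k+1}-Sf^k=(Sf\circ f^k)\,[(f^k)']^2 .
\end{equation}
Both right-hand sides are $O(\ell_k)$ on $D$, and are therefore summable. Thus $Nf^k$ and $Sf^k$ converge as $k\to\pm\infty$, locally uniformly on $J$. The series \eqref{Theta} converges as well, and
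\begin{equation}\label{Qpm}
\Theta=Q_+-Q_-,\qquad Q_\pm=\lim_{k\to\pm\infty}Sf^k .
\end{equation}

The next lemma belongs to classical one-dimensional dynamics, and we include a proof for completeness.\footnote{A closely related criterion, in terms of the drift of the Liouville cocycle, is Theorem C of \cite{EN2}.}

\begin{lemma}\label{lem:theta}
Suppose that one endpoint of the arc $J$ is hyperbolic. Then $\Theta\equiv0$ on $J$ if and only if $f$ is conjugate to a M\"obius map by a smooth increasing diffeomorphism of $[a_0,a_1]$. In that case $f'(a_0)f'(a_1)=1$.
\end{lemma}

\begin{proof}
If $hfh^{-1}$ is M\"obius, then
\begin{equation}\label{Sh}
Sh=S(h\circ f^k)=(Sh\circ f^k)\,[(f^k)']^2+Sf^k .
\end{equation}
If $h$ is smooth with $h'>0$ up to the endpoint approached as $k\to\pm\infty$, the first term on the right tends to zero, and $Q_\pm=Sh$. This proves the ``if'' part.

For the converse, we may reflect the interval and invert $f$ so that $f'(a_0)=e^\kappa>1$. Sternberg's coordinate at $a_0$ extends, by the equation $h\circ f=e^\kappa h$, to a diffeomorphism $h:[a_0,a_1)\to[0,\infty)$. By \eqref{Sh}, $Q_-=Sh$.

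Now put $g_k=(f^k-f^k(x_0))/(f^k)'(x_0)$. Then $g_k(x_0)=0$ and $g_k'(x_0)=1$, while $Ng_k=Nf^k$ and $Sg_k=Sf^k$ converge as $k\to+\infty$. So $g_k$ converges locally in $C^3$ to a function $g$ with $g'>0$ and $Sg=Q_+$. The identity $g_k\circ f=f'(f^kx_0)\,g_{k+1}+g_k(fx_0)$ becomes
\[
g\circ f=\mu g+\text{const},\qquad \mu=f'(a_1)\le1 .
\]
If $\Theta\equiv0$, then $Sg=Sh$, so $g\circ h^{-1}$ is M\"obius. It conjugates $y\mapsto e^\kappa y$ to an affine map of slope $\mu$. Hence $\mu=e^{\pm\kappa}$, and so $\mu=e^{-\kappa}$.

The point $a_1$ is therefore hyperbolic. It has a Sternberg coordinate $\tilde h:(a_0,a_1]\to(-\infty,0]$, and $S\tilde h=Q_+=Sh$. Then $\tilde h\circ h^{-1}$ is an increasing M\"obius map of $(0,\infty)$ onto $(-\infty,0)$, so $\tilde h=-C/h$ with $C>0$. This says that $h$ extends to a smooth diffeomorphism of $[a_0,a_1]$ onto the projective interval $[0,\infty]$. Composing it with a M\"obius map gives the required conjugacy.
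\end{proof}

\section{A clock from the stress tensor}\label{sec:clock}

A \emph{clock} for $\alpha$ is a family of mutually orthogonal projections $p_n\in\M$ such that
\begin{equation}
\sum_{n\in\Z}p_n=1,\qquad \alpha(p_n)=p_{n+1}.
\end{equation}
We will show that every heating interval outside class E has one.

A family of strongly commuting self-adjoint operators affiliated with $\M$ has a joint spectral measure. In the state $\omega$ it is therefore a classical random process. Since $\omega$ is faithful on $\M$, an event has probability one exactly when its spectral projection is $1$.

\subsection{The change point as an observable}

The following construction is a two-sided version of the cumulative-sum method for detecting a change of mean \cite{Page}.

\begin{lemma}\label{lem:change}
Let $Y$ be self-adjoint and affiliated with $\M$, and suppose that the operators $Y_k=\alpha^k(Y)$ strongly commute. Suppose that, almost surely,
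\begin{equation}\label{cesaro}
\lim_{n\to\infty}\frac1n\sum_{k=1}^nY_{\pm k}=m_\pm
\end{equation}
for constants $m_+\neq m_-$. Then the von Neumann algebra generated by the $Y_k$ contains a clock.
\end{lemma}

\begin{proof}
After changing the sign of $Y$ if necessary, choose $m$ with $m_-<m<m_+$. Let $G\subset\R^\Z$ be the Borel set of sequences with the two averages \eqref{cesaro}. It is shift invariant, and its spectral projection is $1$.

For $\xi\in G$, define a walk by $W_0=0$ and $W_{n+1}-W_n=\xi_n-m$. Then $W_n\to+\infty$ both as $n\to+\infty$ and as $n\to-\infty$. So there is a least integer $\nu(\xi)$ at which $W$ attains its minimum.

On functions of the $Y_k$, the automorphism $\alpha$ acts by the substitution $\xi_k\mapsto\xi_{k+1}$. This replaces $W_n$ by $W_{n+1}-W_1$, and hence $\nu$ by $\nu-1$. The spectral projections $p_n$ of the events $\{\nu=n\}$ therefore form a clock.
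\end{proof}

\subsection{A mismatch of energy densities}

\begin{lemma}\label{lem:energy}
If $\Theta\not\equiv0$ on an arc $J$, then $\Vir(J)$ contains a clock.
\end{lemma}

\begin{proof}
Choose a cell $D$ and a real test function $v$, supported in the interior of $D$, with $\int v\Theta\neq0$. The operators
\begin{equation}\label{Xk}
X_k=\alpha^k(T(v))=T(f^k_*v)-\frac{c}{24\pi}\int v\,Sf^k\,dx
\end{equation}
are localized in disjoint intervals, so they strongly commute. By \eqref{Qpm}, their vacuum means tend to $m_\pm=-\frac{c}{24\pi}\int vQ_\pm$ as $k\to\pm\infty$. These limits differ:
\begin{equation}
m_+-m_-=-\frac{c}{24\pi}\int v\,\Theta\,dx\neq0 .
\end{equation}
In appendix \ref{app:lln} we prove that the averages of $X_k-\omega(X_k)$ tend to zero almost surely in both directions. Lemma \ref{lem:change} now applies.
\end{proof}

\subsection{A mismatch of correlations}

If $\Theta$ vanishes, the mean energy of a cell does not tell the time. An interior fixed point then provides a different signal. Two cells that approach it from opposite sides stay correlated, while two cells that approach different fixed points do not.

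\begin{lemma}\label{lem:corr}
Let $J=(a_0,a_1)$ and $\tilde J=(a_1,a_2)$ be adjacent arcs with hyperbolic endpoints, and let $\Theta\equiv0$ on both. Then $\Vir((a_0,a_2))$ contains a clock.
\end{lemma}

\begin{proof}
A clock for $\alpha^{-1}$ gives one for $\alpha$ by relabelling, so we may assume that $a_1$ is attracting. We may also conjugate $f$ by a diffeomorphism fixing $a_0,a_1,a_2$, so that $f$ is affine near each of them. This does not affect the existence of a clock, and it preserves $\Theta\equiv0$ by Lemma \ref{lem:theta}.

Choose nonzero test functions $v,\tilde v\ge0$ inside cells of $J$ and $\tilde J$. Define $X_k$ and $\tilde X_k$ as in \eqref{Xk}. All these operators strongly commute. Since $Sf=0$ near the three fixed points and $\Theta\equiv0$, there are constants $k_0,m,\tilde m$ such that
\[
X_k-m=T(f^k_*v),\qquad \tilde X_k-\tilde m=T(f^k_*\tilde v)\qquad(|k|\ge k_0).
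\]
We take $k_0$ so large that all these supports lie in the neighbourhoods where $f$ is affine. Put $Y_k=(X_k-m)(\tilde X_k-\tilde m)$. Then $Y_k=\alpha^k(Y_0)$, and $Y_k$ is integrable by the Cauchy--Schwarz inequality.

For $k\ge k_0$, the pair $(X_k,\tilde X_k)$ is carried to the next pair by a single M\"obius map, the dilation about $a_1$. By (P3), this process is stationary and mixing in the state $\omega$. Birkhoff's theorem and \eqref{twopt} give, almost surely,
\[
\frac1n\sum_{k=1}^nY_k\ \longrightarrow\ \frac{c}{8\pi^2}\iint\frac{(f^{k_0}_*v)(x)\,(f^{k_0}_*\tilde v)(y)}{(x-y)^4}\,dx\,dy>0 .
\]

For $k\le-k_0$, the $X_k$ and the $\tilde X_k$ are localized in neighbourhoods $K_0$ of $a_0$ and $K_2$ of $a_2$, which we may take to have disjoint closures. Each of the two processes is separately stationary and mixing, by (P3) for the dilations about $a_0$ and about $a_2$. By (P5), $\omega\otimes\omega$ defines a faithful normal state on $\A(K_0)\vee\A(K_2)$. In that state the two processes are independent. Their joint process is therefore mixing, and $Y_k$ has mean zero. So the event
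\[
\frac1n\sum_{k=k_0}^nY_{-k}\longrightarrow0
\]
has probability one in a faithful state, and its spectral projection is $1$.

We have shown \eqref{cesaro} with $m_+>0=m_-$, and Lemma \ref{lem:change} applies.
\end{proof}

\begin{proposition}\label{prop:clock}
If the heating interval $I$ is not in class E, then $\Vir(I)$ contains a clock.
\end{proposition}

\begin{proof}
If $\Theta\not\equiv0$ on some arc, use Lemma \ref{lem:energy}. Suppose instead that $\Theta\equiv0$ on every arc. Say that $a$ is hyperbolic; the argument starting from $b$ is the same. A hyperbolic fixed point is isolated, so there is an arc $(a,a_1)$. By Lemma \ref{lem:theta}, $a_1$ is hyperbolic. Since $I$ is not in class E, $a_1\ne b$. So there is a next arc $(a_1,a_2)\subset I$, and $a_2$ is hyperbolic for the same reason. Now use Lemma \ref{lem:corr}.
\end{proof}

A clock excludes invariant normal states, since such a state would give the same probability to every $p_n$. It also produces conserved observables. For each $y\in\M$, the operator
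\begin{equation}
\sum_{n\in\Z}p_n\,\alpha^n(y)\,p_n
\end{equation}
is bounded and invariant. It measures $y$ at a fixed position relative to the change point.

\section{Classification via von Neumann factors}\label{sec:factors}

\subsection{The rates fix the modular time}

The first lemma says that inner automorphisms cannot change the rates at the endpoints.\footnote{A similar role of endpoint derivatives appears in the construction of solitons in \cite{DIT}.}

\begin{lemma}\label{lem:inner}
Let $g\in\mathrm{Diff}_+(S^1)$ fix $a$ and $b$. If $\alpha_g=\Ad u\circ\sigma_t^\omega$ on $\M$ for a unitary $u\in\M$, then both rates of $g$ equal $-2\pi t$. For $t\ne0$ the converse also holds.
\end{lemma}

\begin{proof}
Take $y\in\Vir(K)$, with $K$ relatively compact in $I$, and put $y_r=\alpha_{\delta_{-r}}(y)$. We first claim that
\begin{equation}\label{central}
\|[z,y_r]\Omega\|\to0\quad\text{as }|r|\to\infty,\qquad\text{for every }z\in\M .
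\end{equation}
By (P2) and Kaplansky's density theorem, we can write $z=z_0+e$. Here $z_0$ is localized in a relatively compact subinterval, $\|e\|\le2\|z\|$, and $\|e\Omega\|$ is as small as we like. For large $|r|$ we have $[z_0,y_r]=0$. Also $\|y_re\Omega\|\le\|y\|\|e\Omega\|$. For any $y'$ in the commutant $\M'$, invariance of $\Omega$ gives
\[
\|ey_r\Omega\|=\|\alpha_{\delta_r}(e)\,y\Omega\|\le2\|z\|\,\|(y-y')\Omega\|+\|y'\|\,\|e\Omega\| .
\]
Since $\M'\Omega$ is dense, we can choose first $y'$ and then $z_0$ to make this small, uniformly in $r$. This proves \eqref{central}.

Replacing $g$ by $g\circ\delta_{2\pi t}$ reduces the first assertion to $t=0$. Suppose then that $\alpha_g=\Ad u$, but $g'(a)=e^s\ne1$. After a conjugation preserving $I$, we have $g=\delta_s$ near $a$, and $\alpha_g$ is still inner. For large positive $r$, the operator $y_r$ is localized near $a$, so
\[
\|(U(\delta_s)-1)y\Omega\|=\|(\alpha_g(y_r)-y_r)\Omega\|=\|[y_r,u^*]\Omega\| .
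\]
The right side tends to zero, so $y\Omega$ is fixed by $U(\delta_s)$. By (P3) it is a multiple of $\Omega$, and hence $y$ is a scalar. But $\Vir(K)\neq\C1$, because $c>0$. This contradiction shows that $g'(a)=1$. The endpoint $b$ is treated in the same way, with $r\to-\infty$.

Conversely, let both rates equal $\kappa=-2\pi t\neq0$. Choose $h$ preserving $I$ such that $hgh^{-1}=\delta_\kappa$ near both endpoints. On $I$ we then have $hgh^{-1}=\gamma\circ\delta_\kappa$, with $\gamma$ supported in $I$. By (P1), $\alpha_g$ differs by an inner automorphism from $\alpha_h^{-1}\sigma^\omega_t\alpha_h=\sigma_t^{\omega\circ\alpha_h}$. The cocycle theorem finishes the proof.
\end{proof}

\subsection{A clock absorbs inner perturbations}

The second lemma is a discrete form of the uniqueness of dominant cocycles, due to Connes and Takesaki \cite{CT}.

\begin{lemma}\label{lem:absorb}
Let $\mathcal N$ be a type $III$ factor on a separable Hilbert space. Let $\beta$ and $\beta'=\Ad u\circ\beta$ be automorphisms of $\mathcal N$, with $u\in\mathcal N$ unitary. If both have clocks, then $\beta'=\Ad w\circ\beta\circ\Ad w^*$ for a unitary $w\in\mathcal N$.
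\end{lemma}

\begin{proof}
Let the clocks of $\beta$ and $\beta'$ be $p_n$ and $q_n$. All nonzero projections in $\mathcal N$ are equivalent, so there is a $w_0$ with $w_0^*w_0=p_0$ and $w_0w_0^*=q_0$. Define $w_n$ for all $n\in\Z$ by $w_{n+1}=u\beta(w_n)$. Induction in both directions gives $w_n^*w_n=p_n$ and $w_nw_n^*=q_n$. So $w=\sum_nw_n$ converges strongly to a unitary. It satisfies $w=u\beta(w)$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use the following facts from the structure theory of type $III$ factors.

\begin{enumerate}
\item[(F1)] For an action $\beta$ of $G=\Z$ or $\R$, the crossed product $\M\rtimes_\beta G$ is the subalgebra of $\M\otimes B(L^2(G))$ fixed by $\beta$ tensored with translations \cite[Ch.~X]{Takesaki}.
\item[(F2)] The \emph{core} $\tilde\M=\M\rtimes_{\sigma^\omega}\R$ is generated by $\M$ and unitaries $\Lambda_s$ implementing $\sigma^\omega_s$. The dual action $\theta_r(\Lambda_s)=e^{-irs}\Lambda_s$ has fixed algebra $\M$. An algebra is a type $III_1$ factor exactly when its core is a factor, and the core then has type $II_\infty$. It is a type $III_\lambda$ factor, $0<\lambda<1$, exactly when $\theta$ acts on the centre of its core as rotation of a circle, with period $\log(1/\lambda)$ \cite[Ch.~XII]{Takesaki}.
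\item[(F3)] Each automorphism $\beta$ of $\M$ has a canonical extension $\tilde\beta$ to $\tilde\M$, which commutes with $\theta$. The extension of $\sigma_t^\omega$ is $\Ad\Lambda_t$. The core of $\M\rtimes_\beta\Z$ is $\tilde\M\rtimes_{\tilde\beta}\Z$. Its dual action extends $\theta$ and fixes the unitary $V$ that generates $\Z$ \cite{HS,Sekine}.
\item[(F4)] Let $P$ generate translations on $L^2(\R)$. The weight $\omega\otimes\mathrm{Tr}(e^P\,\cdot\,)$ on $\M\otimes B(L^2(\R))\cong\M$, and its images under isomorphisms, are called \emph{dominant}. A weight $\psi'$ is \emph{integrable} if $\int_\R\sigma^{\psi'}_s(y^*y)\,ds$ is bounded for a $\sigma$-weakly dense set of $y$. If $\psi$ is dominant and $\psi'$ is integrable, then $\psi'=\psi(w\cdot w^*)$ for an isometry $w\in\M$ with $ww^*\in\M_\psi$ \cite[Ch.~II]{CT}.
\end{enumerate}

\medskip\noindent\underline{\textbf{Class E}}\medskip

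\noindent Extend the conjugacy of Lemma \ref{lem:theta} to a circle diffeomorphism $h$. Then $\alpha=\alpha_h^{-1}\sigma_t^\omega\alpha_h=\sigma_t^\varphi$, where $\varphi=\omega\circ\alpha_h$. For $y\in\M$ and $y_1',y_2'\in\M'$, property (P3) gives
\[
\langle y_1'\Omega,\sigma^\omega_{nt}(y)\,y_2'\Omega\rangle=\langle y_2'^*y_1'\Omega,U(\delta_{n\kappa})\,y\Omega\rangle\longrightarrow\omega(y)\,\langle y_1'\Omega,y_2'\Omega\rangle .
\]
It follows that $\alpha^n(y)\to\varphi(y)1$ $\sigma$-weakly. So every invariant operator is a scalar, and every invariant normal state equals $\varphi$.

\medskip\noindent\underline{\textbf{The conserved algebra in classes B and U}}\medskip

\noindent By Proposition \ref{prop:clock} there is a clock $p_n$, and so there is no invariant normal state. On $\M\otimes B(\ell^2(\Z))$, the automorphisms $\alpha\otimes\mathrm{id}$ and $\alpha\otimes\Ad(\text{shift})$ differ by an inner automorphism. Both have the clock $p_n\otimes1$, so they are conjugate by Lemma \ref{lem:absorb}. Comparing their fixed algebras and using (F1), we obtain
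\begin{equation}\label{crossed}
\M^\alpha\otimes B(\ell^2(\Z))\ \cong\ \M\rtimes_\alpha\Z .
\end{equation}
It is therefore enough to show that the right side is a factor of the stated type.

Consider class U. For $n\ne0$ the rates of $f^n$ differ. By Lemma \ref{lem:inner}, $\alpha^n$ is not of the form $\Ad u\circ\sigma_s^\omega$. In particular it is not modular for any weight.

Suppose that $\tilde\alpha^n=\Ad w$ for a unitary $w\in\tilde\M$. Then $\theta_r(w)$ implements the same automorphism. Since $\tilde\M$ is a factor, $\theta_r(w)=e^{-irs}w$ for some $s\in\R$. Thus $u=w\Lambda_s^*$ lies in $\M$, and $\alpha^n=\Ad u\circ\sigma_s^\omega$, which we have just excluded. So every nonzero power of $\tilde\alpha$ is outer, and $\tilde\M\rtimes_{\tilde\alpha}\Z$ is a factor. By (F2) and (F3), $\M\rtimes_\alpha\Z$ is a factor of type $III_1$.

In class B, Lemma \ref{lem:inner} gives $\alpha=\Ad u\circ\sigma_t^\omega$. Inner perturbations do not change a crossed product, so we may replace $\alpha$ by $\sigma_t^\omega$ on the right of \eqref{crossed}. By (F3), the core is then
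\[
\tilde\M\rtimes_{\Ad\Lambda_t}\Z\ \cong\ \tilde\M\otimes L^\infty(S^1).
\]
Its centre is generated by $\zeta=\Lambda_t^*V$, and $\theta_r(\zeta)=e^{irt}\zeta$. This rotation has period $2\pi/|t|=4\pi^2/|\kappa|$. By (F2) we obtain a factor of type $III_\lambda$, with $\lambda=e^{-4\pi^2/|\kappa|}$.

\medskip\noindent\underline{\textbf{The modular weights in class B}}\medskip

\noindent Let $\psi_0$ be the dominant weight in (F4). Its modular group is $\sigma_s^\omega$ tensored with translation by $s$. By (F1) and (F2), its centralizer is a type $II_\infty$ factor. The automorphism $\sigma_t^{\psi_0}$ has a clock, given by the indicator functions of consecutive intervals of length $|t|$ in $\R$.

Regard $\psi_0$ as a weight on $\M$. By Lemma \ref{lem:inner} and the cocycle theorem, $\sigma_t^{\psi_0}$ and $\alpha$ differ by an inner automorphism. Both have clocks, so Lemma \ref{lem:absorb} provides a unitary $w\in\M$ with
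\begin{equation}
\alpha=\Ad w^*\circ\sigma_t^{\psi_0}\circ\Ad w=\sigma_t^\psi,\qquad \psi=\psi_0\circ\Ad w .
\end{equation}
This $\psi$ is dominant, and $\M_\psi$ is a type $II_\infty$ factor.

Now let $\psi'$ be any weight with $\sigma_t^{\psi'}=\alpha$. Then
\[
\int_\R\sigma_s^{\psi'}(p_n)\,ds=\int_0^{|t|}\sigma_s^{\psi'}\Big(\sum_kp_k\Big)ds=|t|\,1 .
\]
The operators $y\sum_{|n|\le n_0}p_n$, with $y\in\M$ and $n_0$ finite, are $\sigma$-weakly dense. So $\psi'$ is integrable. By (F4), $\M_{\psi'}\cong e\M_\psi e$ for a nonzero projection $e\in\M_\psi$, and this is a type $II$ factor.

Finally, take a nonzero finite projection $e$ of $\M_\psi$. It lies in $\M^\alpha$, which is a type $III$ factor. So there is an isometry $w_1\in\M^\alpha$ with $w_1w_1^*=e$. The weight $\psi_1=\psi(w_1\cdot w_1^*)$ has modular group $y\mapsto w_1^*\sigma_s^\psi(w_1yw_1^*)w_1$. At $s=t$ this equals $\alpha$. Its centralizer is isomorphic to $e\M_\psi e$, which has type $II_1$. \qed

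\medskip
The same lemmas show that no further invariants of the quantum dynamics exist.

\begin{corollary}\label{cor:conj}
Let $I$ be a heating interval for two drives. Their automorphisms are conjugate in $\mathrm{Aut}(\M)$ if and only if both are in class E with the same $\kappa$, both are in class B with the same $\kappa$, or both are in class U.
\end{corollary}

\begin{proof}
The algebra $\M^\alpha$ distinguishes the classes. A conjugate of a modular automorphism at time $t$ is again modular at time $t$. So $\kappa$ is an invariant in classes E and B, by Lemma \ref{lem:inner}.

Conversely, in class E both automorphisms are conjugate to $\sigma_t^\omega$. In class B, apply Lemmas \ref{lem:inner} and \ref{lem:absorb}. For class U, note that $\M$ is the hyperfinite $III_1$ factor, by (P2), (P5) and \cite{Haagerup}. On this factor, any two automorphisms with no nonzero power of the form $\Ad u\circ\sigma_s^\omega$ are conjugate up to an inner automorphism \cite{Connes75,KST}. Both drives have clocks, so Lemma \ref{lem:absorb} removes the inner automorphism.
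\end{proof}

\subsection{Both chiralities}\label{sec:2d}

In the full theory, let $\M$ be the algebra of a diamond $I\times\bar I$, with both null coordinates increasing towards the future. The drive gives a pair of maps $(f,\bar f)$. We let $\alpha$ be the action of the lifts of these maps that fix the diamond.\footnote{If light rays wind around the circle during a period, this removes from the Floquet operator a factor $e^{2\pi i(nL_0+\bar n\bar L_0)}$, which commutes with both Virasoro algebras.}

We assume the usual two-dimensional form of (P1)--(P5). Thus $\M$ satisfies (P2) with subdiamonds in place of subintervals. It contains $\Vir(I)$ and $\overline{\Vir}(\bar I)$, each acting on its own null coordinate. The modular group acts as $(\delta_{-2\pi t},\bar\delta_{-2\pi t})$, and $U(\delta_s,\bar\delta_{\bar s})\to|\Omega\rangle\langle\Omega|$ weakly when $|s|$ and $|\bar s|$ both diverge. We do not assume that $\M$ is a tensor product of chiral algebras.

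\begin{theorem}\label{thm:2d}
Let $I$ and $\bar I$ be heating intervals for $f$ and $\bar f$.
\begin{enumerate}
\item $\alpha$ is modular for a weight if and only if all four endpoint rates are equal. It is modular for a state if and only if, in addition, both intervals are in class E.
\item If both intervals are in class E, then $\M^\alpha=\C1$. Otherwise $\M^\alpha$ is a factor. It has type $III_\lambda$, with $\lambda=e^{-4\pi^2/|\kappa|}$, if all four rates equal $\kappa$. It has type $III_1$ if they are not all equal.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Lemma \ref{lem:inner} applies at each of the four endpoints, with $y$ taken in the corresponding Virasoro algebra. Indeed, the opposite chirality acts trivially on $y$, and $y_r$ eventually commutes with the algebra of any relatively compact subdiamond. The converse is proved by conjugating each chiral map separately. Hence $\alpha=\Ad u\circ\sigma_t^\omega$ exactly when all four rates equal $-2\pi t$, and likewise for nonzero powers of $\alpha$.

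If both intervals are in class E, then $\alpha$ is conjugate to the action of $(\delta_\kappa,\bar\delta_{\bar\kappa})$ with $\kappa\bar\kappa\ne0$. The mixing argument for class E gives $\M^\alpha=\C1$. When $\kappa=\bar\kappa$, this action is modular for the vacuum.

Otherwise, Proposition \ref{prop:clock}, applied to one of the two Virasoro nets, gives a clock for $\alpha$ in $\M$. The proof for classes B and U used only the clock, Lemma \ref{lem:inner} and the fact that $\M$ is a type $III_1$ factor. It therefore applies unchanged.
\end{proof}

\section{Examples and the bulk picture}\label{sec:examples}

\subsection{Drives in each class}

\noindent\textbf{Generic drives.} Hyperbolic fixed points and their rates vary continuously with $f$. A small perturbation supported near $a$ can change $\kappa_a$ without changing $\kappa_b$. So for a given pair of hyperbolic fixed points, class U is open and dense. Without a symmetry, a heating drive is typically not modular.

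\medskip\noindent\textbf{Reflection-symmetric two-step drives.} Let both profiles be even functions of the angle $\vartheta$, and let $\rho(\vartheta)=-\vartheta$. The two flows $f_1,f_2$ then obey $\rho f_j\rho=f_j^{-1}$. Start the period halfway through the first step, so that $f=f_1^{1/2}f_2f_1^{1/2}$. Then $\rho f\rho=f^{-1}$, and the same relation holds for every power of $f$.

If $b$ is a hyperbolic fixed point, then $-b$ is also fixed, and $f'(-b)=1/f'(b)$. In particular $b\ne0,\pi$. Taking $0<b<\pi$, the interval $(-b,b)$ satisfies \eqref{criterion}. For Hamiltonians $\int v_jT_{00}$ we also have $\bar f=f$, so Theorem \ref{thm:2d} applies to the causal diamond of this interval. Thus \emph{every reflection-symmetric two-step drive in its heating phase is modular on a suitable interval}.

\medskip\noindent\textbf{$sl^{(q)}(2,\R)$ Hamiltonians.} The flow of $\sin q\vartheta\,\partial_\vartheta$ has $2q$ arcs. Each arc is in class E, as the substitution $\vartheta\mapsto q\vartheta$ shows. An interval made of an even number of arcs has $\kappa_a=-\kappa_b$ and is in class U. An interval made of an odd number of arcs, at least three, is in class B. It is modular for a weight, although the flow reverses direction inside it.

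\medskip\noindent\textbf{A local kick.} Let $f=\gamma\circ\delta_\kappa$, where $\kappa\neq0$ and $\gamma\neq\mathrm{id}$ is supported inside one cell of $\delta_\kappa$. Then $Sf$ is nonzero and is supported in one cell of $f$. On that cell $\Theta=Sf$. So an arbitrarily weak kick changes $\M^\alpha$ from $\C1$ to a type $III_\lambda$ factor, and every $\lambda\in(0,1)$ occurs. Appendix \ref{app:example} gives a class B example that uses only two harmonics.

These kicked drives have no local Floquet Hamiltonian. To see this, suppose that $f=\exp v$ for a smooth $v$ on the closure of an arc with equal rates $\kappa\ne0$. Then $v'(a)=\kappa=-v'(b)$, and $h=\exp(\kappa\int dx/v)$ is a smooth diffeomorphism of $[a,b]$ onto the projective interval $[0,\infty]$. It conjugates $f$ to a dilation, so the arc is in class E.

\subsection{A domain wall between AdS-Rindler geometries}

In a holographic theory, $\Theta$ has a direct geometric meaning. Let $I$ be a single arc with $\kappa_a,\kappa_b>0$. Choose a coordinate $z$ on it in which the drive is $z\mapsto z+1$. In this frame the vacuum is dual to a Ba\~nados metric with chiral function $\mathcal L(z)=-\frac12\{x,z\}$, in the conventions of \cite{PRRE}. Since $x(z+k)=f^k(x(z))$,
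\[
\mathcal L(z+k)=\mathcal L(z)-\tfrac12\,Sf^k(x)\,x'(z)^2 .
\]
By \eqref{Qpm}, this tends to periodic functions $\mathcal L_\pm(z)$ as $k\to\pm\infty$, and
\begin{equation}
\mathcal L_+(z)-\mathcal L_-(z)=-\tfrac12\,\Theta(x)\,x'(z)^2 .
\end{equation}

Let $h$ be the Sternberg coordinate at $a$, so that $Q_-=Sh$. If we choose $z=\kappa_a^{-1}\log h$, then $\mathcal L_-=\kappa_a^2/4$, the constant value that describes AdS-Rindler. The Sternberg coordinate at $b$ similarly gives a choice of $z$ with $\mathcal L_+=\kappa_b^2/4$.

In each chirality the geometry thus interpolates between two AdS-Rindler regions. It is invariant under one period exactly in class E. In class U the two regions have different temperatures. In class B they have the same temperature, but their Rindler times differ by a non-constant periodic function, which is the Mather invariant. In both cases the clock of Lemma \ref{lem:energy} records the position of the wall between them.

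\section{Discussion}\label{sec:disc}

We have found the exact range of validity of the correspondence between heating dynamics and modular flow. For a state, it requires the Floquet map to be M\"obius on the interval in some smooth coordinate. For a weight, it requires only the single condition \eqref{criterion} on the endpoint derivatives. The algebra of conserved observables separates the three possibilities, and in class B its type determines $|\kappa|$. Classically, balanced drives on an arc have infinitely many moduli, given by the Mather invariant. By Corollary \ref{cor:conj}, the abstract quantum dynamics remembers only the rate and whether this invariant is trivial.

Several questions remain. The weights in class B are not unique, and our construction does not single out one of them. It would be interesting to find a preferred choice, and to compare the entropy on its type $II$ centralizer with a generalized entropy of the domain wall. We have also not determined $\M^\alpha$ on the phase boundary $\kappa_a=\kappa_b=0$. Finally, we used no cut-off around the fixed points, so our results do not address the near-horizon Virasoro algebra of \cite{DEPR}.

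\appendix

\section{Law of large numbers for the cell energies}\label{app:lln}

We keep the notation of section \ref{sec:schw} and put $Z_k=X_k-\omega(X_k)=T(f^k_*v)$. The endpoints of the arc need not be hyperbolic. Constants $C$ do not depend on $k,l,n$, and may change from line to line.

\medskip\noindent\textbf{Variances.} Let $A_k$ be the increasing affine map of $D_k$ onto $[0,1]$. By M\"obius invariance, $\|Z_k\Omega\|=\|T(w_k)\Omega\|$, where $w_k=(A_kf^k)_*v$. By \eqref{distortion}, the derivative of $A_kf^k$ on $D$ is bounded above and away from zero. Its second and third derivatives are bounded, because $Nf^k$ and $Sf^k$ are. So the $w_k$ are supported in $[0,1]$ and are bounded in $C^2$. By \eqref{twopt}, $\|T(w)\Omega\|^2$ is a constant multiple of $\int_0^\infty p^3|\hat w(p)|^2dp$. Hence $\omega(Z_k^2)\le C$.

\medskip\noindent\textbf{Covariances.} For $|k-l|\ge2$, equation \eqref{twopt} gives
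\[
\Cov(Z_k,Z_l)=\frac{c}{8\pi^2}\iint_{D\times D}v(x)v(y)\,R_{kl}(x,y)^2\,dx\,dy,\qquad
R_{kl}=\frac{(f^k)'(x)\,(f^l)'(y)}{(f^kx-f^ly)^2}.
\]
The gap between $D_k$ and $D_l$ contains a neighbouring cell of each. So \eqref{distortion} gives $0<R_{kl}\le C$. Using this bound on one factor of $R_{kl}$ and changing variables,
\[
\sum_{l:\,|l-k|\ge2}|\Cov(Z_k,Z_l)|\le C\sum_{l:\,|l-k|\ge2}\int_{D_k}\int_{D_l}\frac{dx\,dy}{(x-y)^2}\le\frac{C\,\ell_k}{\min(\ell_{k-1},\ell_{k+1})}\le C .
\]
The terms with $|k-l|\le1$ are bounded by the Cauchy--Schwarz inequality. Hence a sum of $n$ consecutive $Z_k$ has variance at most $Cn$.

\medskip\noindent\textbf{Almost sure convergence.} Let $\Sigma_n=Z_1+\dots+Z_n$. Then $\sum_n n^{-4}\omega(\Sigma_{n^2}^2)<\infty$, so $\Sigma_{n^2}/n^2\to0$ almost surely. Next let $B_n=\sum_{n^2<k\le(n+1)^2}|Z_k|$. Then $\omega(B_n^2)\le Cn^2$, so $\sum_nn^{-4}\omega(B_n^2)<\infty$, and $B_n/n^2\to0$ almost surely. Together these give $\Sigma_n/n\to0$ almost surely. The argument for negative indices is identical.

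\section{A solvable drive with two harmonics}\label{app:example}

Take $I=(0,\pi)$, $\tau>0$, and
\begin{equation}
f=\exp(\epsilon\sin q\vartheta\,\partial_\vartheta)\circ\exp(\tau\sin\vartheta\,\partial_\vartheta).
\end{equation}
The rates are $\kappa_a=\tau+q\epsilon$ and $\kappa_b=\tau-(-1)^qq\epsilon$. For $q=2$ and $\epsilon\ne0$, the drive is in class U. For $q=3$ the rates agree, and we compute $\Theta$ to first order in $\epsilon$.

We regard $Sf$ and $\Theta$ as quadratic differentials. For the time-$\epsilon$ flow of $w(\vartheta)\partial_\vartheta$, the Schwarzian in the projective coordinate is $\epsilon(w'''+w')d\vartheta^2+O(\epsilon^2)$. For $w=\sin3\vartheta$, the first-order term is $-24\epsilon\cos3\vartheta\,d\vartheta^2$. In the coordinate $y=\log\tan(\vartheta/2)$, the unperturbed drive is $y\mapsto y+\tau$, and this term becomes $\epsilon\,r(y)\,dy^2$, with
\[
r(y)=12\,\frac{d}{dy}\big(2\sech^4y-\sech^2y\big).
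\]

For small $\epsilon$, the interval remains a single arc with hyperbolic endpoints. So $(f^k)'(x)$ decays geometrically in $|k|$, uniformly in $\epsilon$. Also $Sf/\epsilon$ is uniformly bounded. Dominated convergence in \eqref{Theta} gives $\Theta/\epsilon\to\sum_kr(y+k\tau)\,dy^2$.

The Fourier transforms $\int e^{-ipy}(\cdot)\,dy$ of $\sech^2y$ and $\sech^4y$ are
\[
\frac{\pi p}{\sinh(\pi p/2)}\qquad\text{and}\qquad\frac{\pi p\,(p^2+4)}{6\sinh(\pi p/2)} .
\]
So $\hat r(p)=4\pi i\,p^2(1+p^2)/\sinh(\pi p/2)$. Poisson summation now gives
\begin{equation}\label{melnikov}
\lim_{\epsilon\to0}\frac{\Theta}{\epsilon}=-\frac{8\pi}{\tau}\sum_{n\ge1}\frac{k_n^2(1+k_n^2)}{\sinh(\pi^2n/\tau)}\,\sin(k_ny)\,dy^2,\qquad k_n=\frac{2\pi n}{\tau}.
\end{equation}
This is nonzero. Hence, for each $\tau>0$ and all sufficiently small $\epsilon\ne0$, the drive is in class B. Its conserved algebra has type $III_\lambda$, with $\lambda=e^{-4\pi^2/(\tau+3\epsilon)}$. As $\tau\to0$, the coefficient \eqref{melnikov} is suppressed by $e^{-\pi^2/\tau}$, so it vanishes to all orders in a high-frequency expansion.

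\end{document}
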